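\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sgn}{sgn}

\title[Julia limiting directions and hollow components]{Caps of Julia Limiting Directions and Unbounded Hollow Quasi-Fatou Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Julia limiting directions of a $K$-quasiregular mapping of $\R^n$ of lower order $0<\lambda<\infty$ contain a spherical cap of radius $\min(\pi,c_nK^{-2/n}\lambda^{-1})$. No assumption on the quasi-Fatou set is needed. The radius is sharp in the plane, and sharp up to the value of $c_n$ in every dimension. For lower order zero, the conclusion holds provided there is no unbounded hollow quasi-Fatou component, and we show in every dimension that it can fail otherwise. In particular, such components exist. Our examples also disprove the conjecture of Bergweiler, Fletcher and Nicks that the Julia set is always the boundary of the fast escaping set.
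\end{abstract}
\maketitle

\section{Introduction}
\subsection{Julia limiting directions}

Bergweiler and Nicks \cite{BN} defined the Julia set $J(f)$ of a transcendental-type quasiregular mapping $f\colon\R^n\to\R^n$, $n\geq2$, by a blowing-up property. Its complement is the quasi-Fatou set $QF(f)$. The Julia set is unbounded, and we are interested in the directions in which it reaches infinity.

\begin{definition}
The set $L(f)\subset S^{n-1}$ of Julia limiting directions consists of all limits of sequences $x_k/|x_k|$ with $x_k\in J(f)$ and $|x_k|\to\infty$.
\end{definition}

Write $\mu_f$ for the order of $f$ and $\lambda_f\leq\mu_f$ for its lower order. For a transcendental entire function with $\lambda_f<\infty$, Qiao \cite{Qiao} proved that $L(f)$ contains an arc of length $\min(2\pi,\pi/\lambda_f)$. Fletcher \cite{F} began the study of $L(f)$ in higher dimensions. Let $T(U)$ denote the union of a domain $U$ and its bounded complementary components. Fletcher and Steranka \cite[Theorem 1.2]{FS} showed that if $f$ is $K$-quasiregular, $\mu_f<\infty$ and
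\begin{equation}\label{eq:hull}
T(U)\neq\R^n\quad\text{for every component $U$ of $QF(f)$},
\end{equation}
then either $L(f)=S^{n-1}$ or some component of $L(f)$ has area at least a dimensional constant times $K^{(2-2n)/n}\mu_f^{1-n}$.

Their theorem differs from Qiao's in three ways: it uses the order, it produces no interior points, and it assumes \eqref{eq:hull}. Our first result removes the first two differences, and removes the third except for mappings of very slow growth.

\begin{theorem}\label{thm:cap}
Let $f\colon\R^n\to\R^n$ be a transcendental-type $K$-quasiregular mapping with $\lambda_f<\infty$. Suppose that either \eqref{eq:hull} holds, or
\begin{equation}\label{eq:growth}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}>K^{2/(n-1)};
\end{equation}
the latter is automatic if $\lambda_f>0$. Then $L(f)$ contains a closed spherical cap of radius
\[
\min\left(\pi,\ c_nK^{-2/n}\lambda_f^{-1}\right),
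\]
where $c_n>0$ depends only on $n$, and $c_2=\pi/2$.
\end{theorem}

Radii are measured in the spherical metric and $0^{-1}=\infty$. Thus $L(f)=S^{n-1}$ whenever $0<\lambda_f\leq c_nK^{-2/n}/\pi$. Taking areas gives the theorem of \cite{FS}, and the case $n=2$, $K=1$ is Qiao's theorem. The dependence on $K$ and $\lambda_f$ is optimal in the following sense.

\begin{theorem}\label{thm:sharp}
For each $n\geq2$ there are constants $K_n,C_n$ such that, for all $K\geq K_n$ and $\lambda\geq n-1$, there is a $K$-quasiregular mapping $f$ with $\lambda_f=\mu_f=\lambda$ for which every cap in $L(f)$ has radius at most $C_nK^{-2/n}\lambda^{-1}$. For $n=2$, the radius in Theorem \ref{thm:cap} is best possible for all $K\geq1$ and $\lambda>0$.
\end{theorem}

It remains to ask whether Theorem \ref{thm:cap} holds with no side condition at all. The answer is no in every dimension, and no positive lower bound for the size of the largest component in terms of $n$, $K$ and the order survives.

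\begin{theorem}\label{thm:example}
For all integers $n\geq2$ and $p\geq7$ there is $K=K(n,p)$ with the following property. For every $\varepsilon>0$ there is a transcendental-type $K$-quasiregular mapping $f\colon\R^n\to\R^n$ such that:
\begin{enumerate}
\item every component of $L(f)$ has diameter less than $\varepsilon$;
\item $QF(f)$ has a component $U$ with $T(U)=\R^n$;
\item $U$ meets the boundary of the fast escaping set $A(f)$;
\item $(\log r)^{p-o(1)}\leq\log M(r,f)\leq(\log r)^{p^2+o(1)}$ as $r\to\infty$, so that $\mu_f=0$.
\end{enumerate}
\end{theorem}

By (iv), the right-hand side of \eqref{eq:growth} cannot be replaced by a finite number independent of $K$.

A domain $U$ is hollow if $T(U)\neq U$. Nicks and Sixsmith \cite{NS17} left open whether a hollow quasi-Fatou component can be unbounded, and the question is repeated in \cite{BR,BuFN,F,FS}. Part (ii) answers it. Part (iii) disproves the conjecture of Bergweiler, Fletcher and Nicks \cite{BFN} that $J(f)=\partial A(f)$ for all transcendental-type mappings.

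One of our building blocks also supplies the mapping whose existence is assumed in \cite[Theorem 1.5]{FS}. This completes the solution of the inverse problem proposed there.

\begin{corollary}\label{cor:inverse}
Every non-empty closed subset of $S^{n-1}$ equals $L(f)$ for some transcendental-type quasiregular mapping $f$.
\end{corollary}

We do not decide whether Theorem \ref{thm:cap} is sharp as $\lambda_f\to0$ when $n\geq3$, nor whether $L(f)$ can have empty interior when \eqref{eq:hull} and \eqref{eq:growth} both fail.

\subsection{Phragm\'en-Lindel\"of principles}

The proof in \cite{FS} rests on a Phragm\'en-Lindel\"of principle, extending one of Granlund, Lindqvist and Martio \cite{GLM}, which assumes polynomial growth on the whole boundary of a sector. We need such a bound only on finitely many rays, and we obtain growth at all large radii.

\begin{theorem}\label{thm:PL}
Let $0<\theta\leq\pi$ and let $X\subset S^{n-1}$ be a finite set such that each point of $S^{n-1}$ is within distance $\theta$ of $X$. Let $f\colon\R^n\to\R^n$ be a transcendental-type $K$-quasiregular mapping with $\log^+|f(r\zeta)|=O(\log r)$ as $r\to\infty$ for each $\zeta\in X$. Then
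$\lambda_f\geq c_nK^{-2/n}\theta^{-1}$,
where $c_n>0$ depends only on $n$, and $c_2=\pi/2$.
\end{theorem}

The proof uses Carleman's method of differential inequalities for the energy; compare \cite{MMV}. Rays suffice because the Sobolev exponent $n$ exceeds the dimension of the sphere.

Section 2 collects background material, and section 3 proves Theorem \ref{thm:PL}. In section 4 we build the pieces of our examples. Section 5 contains the proofs of the remaining results.

\section{Preliminaries}

We write $B(x,r)$ and $S(x,r)$ for Euclidean balls and spheres, and $a^+=\max(a,0)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\subsection{Quasiregular Dynamics}

Our reference for quasiregular mappings is \cite{Rickman}. A continuous $f\in W^{1,n}_{\rm loc}$ is $K$-quasiregular if $|Df|^n\leq KJ_f$ and $J_f\leq K\min_{|h|=1}|Df\,h|^n$ almost everywhere. Non-constant quasiregular mappings are open. With $M(r,f)=\max_{|x|=r}|f(x)|$, the numbers $\mu_f$ and $\lambda_f$ are the upper and lower limits of $(n-1)\log\log M(r,f)/\log r$ as $r\to\infty$. An entire quasiregular mapping is of transcendental type, that is, has an essential singularity at infinity, exactly when
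\begin{equation}\label{eq:trans}
\log M(r,f)/\log r\to\infty;
\end{equation}
see \cite[Lemma 3.4]{Ber}.

For such $f$, a point lies in $J(f)$ if $\R^n\setminus\bigcup_{k\geq1}f^k(W)$ has conformal capacity zero for each of its neighborhoods $W$. We will use the following consequence repeatedly: if $V$ is open, $f(V)\subset V$ and $\R^n\setminus V$ has interior points, then $V\subset QF(f)$. The set $L(f)$ is closed and non-empty \cite[Proposition 2.1]{F}.

Let $M^k(R,f)$ be the $k$th iterate of $M(\cdot,f)$ at a large number $R$. The fast escaping set $A(f)$ consists of those $x$ for which there is $j$ with $|f^{k+j}(x)|\geq M^k(R,f)$ for all $k$. It is independent of $R$ and non-empty, and all its components are unbounded \cite{BDF}.

The next estimate is established in the proof of \cite[Theorem 1.2]{BFN}. It is applied there to one point of $A(f)$ and one point of the complement, but its derivation does not depend on that choice.

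\begin{lemma}\label{lem:BFN}
Let $f$ be $K$-quasiregular of transcendental type, and put $\ell(y)=\log\log\max(|y|,e)$. Each point of $QF(f)$ has a neighborhood $W$ for which there is a constant $C$ with
\[
|\ell(f^k(x))-\ell(f^k(y))|\leq CK^{2k/(n-1)}\qquad(x,y\in W,\ k\geq1).
\]
\end{lemma}

\subsection{Non-linear Potential Theory}

For a non-constant $K$-quasiregular mapping $f$, put $\cG=J_f^{2/n}(Df^TDf)^{-1}$ where this is defined, and let $\cG$ be the identity elsewhere. Set
\[
F(x,h)=\langle\cG h,h\rangle^{n/2},\qquad \cA(x,h)=\langle\cG h,h\rangle^{n/2-1}\cG h.
\]
Then $\det\cG=1$ and, using the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:structure}
K^{-1}|h|^n\leq F(x,h)\leq K|h|^n,\qquad |\cA(x,h)|\leq K^{1/n}F(x,h)^{(n-1)/n}.
\end{equation}
Away from the zeros of $f$, the function $u=\log|f|$ is a weak solution of $\operatorname{div}\cA(x,\nabla u)=0$ \cite[Corollary VI.2.8]{Rickman}. Let $v=(\log|f|-a)^+$ with $a\in\R$. If $\varphi$ is Lipschitz with compact support, then testing with $\varphi v$ gives
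\begin{equation}\label{eq:test}
\int\varphi\,F(x,\nabla v)=-\int v\,\langle\cA(x,\nabla v),\nabla\varphi\rangle .
\end{equation}

\subsection{Sectors}

If $\zeta\notin L(f)$, then $QF(f)$ contains an open circular sector whose axis is a tail of the ray through $\zeta$; see \cite[Lemma 5.1]{FS}. Fletcher \cite[Theorem 4.2]{F} showed that if a sector lies in a quasi-Fatou component $U$ with $T(U)\neq\R^n$, then $f$ has polynomial growth in each narrower sector with the same vertex and axis. This gives the following.

\begin{lemma}\label{lem:ray}
If \eqref{eq:hull} holds and $\zeta\in S^{n-1}\setminus L(f)$, then $\log^+|f(r\zeta)|=O(\log r)$ as $r\to\infty$.
\end{lemma}

\section{Phragm\'en-Lindel\"of Principles}

\begin{lemma}\label{lem:morrey}
Let $X$ and $\theta$ be as in Theorem \ref{thm:PL}. If $w\in W^{1,n}(S^{n-1})$ is continuous and vanishes on $X$, then, with $C=C(n)$,
\[
\max|w|\leq C\|\nabla w\|_{L^n},\qquad \|w\|_{L^n}\leq C\theta\|\nabla w\|_{L^n}.
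\]
\end{lemma}

\begin{proof}
The first inequality is Morrey's, and it implies the second if $\theta\geq1/2$. Otherwise take a maximal $\theta$-separated subset of $X$. The closed caps $B$ of radius $2\theta$ about its points cover the sphere with overlap bounded in terms of $n$. On each of them Morrey's inequality gives $\max_B|w|^n\leq C\theta\int_B|\nabla w|^n$. Now integrate over $B$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PL}]
Choose $p>0$ so that, for all large $R$, we have $|f(r\zeta)|\leq R^p$ whenever $\zeta\in X$ and $0\leq r\leq R$. Put
\[
v=(\log|f|-p\log R)^+,\qquad I(r)=\int_{B(0,r)}F(x,\nabla v).
\]
Let $\nu=x/|x|$. Radial cut-off functions in \eqref{eq:test} show that for almost every $r$,
\begin{equation}\label{eq:flux}
I(r)=\int_{S(0,r)}v\,\langle\cA(x,\nabla v),\nu\rangle,\qquad I'(r)=\int_{S(0,r)}F(x,\nabla v).
\end{equation}
For almost every $r<R$, Lemma \ref{lem:morrey} applies to $v(r\,\cdot)$. By H\"older's inequality and \eqref{eq:structure},
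\[
I(r)\leq K^{1/n}\|v\|_{L^n(S(0,r))}I'(r)^{(n-1)/n}\leq C\theta K^{2/n}rI'(r).
\]

When $n=2$ we can take $C=1/\pi$ in the final bound. Indeed, let $v_\tau$ be the tangential derivative and $w=\langle\cG\nabla v,\nu\rangle$. Since $\det\cG=1$,
\[
v_\tau^2+w^2=\langle\cG\nu,\nu\rangle F(x,\nabla v)\leq KF(x,\nabla v).
\]
The set $rX$ cuts $S(0,r)$ into arcs of length at most $2\theta r$. So \eqref{eq:flux} and Wirtinger's inequality give $I(r)\leq(2\theta r/\pi)\|v_\tau\|_{L^2}\|w\|_{L^2}\leq\theta KrI'(r)/\pi$.

In all cases, $r^{-nq}I(r)$ is non-decreasing on $(0,R)$, where $q=(nC\theta K^{2/n})^{-1}$. We estimate $I$ at two radii, with constants $C_j$ independent of $R$. Let $\eta$ be a cut-off function for $B(0,R/2)$ in $B(0,R)$ with $|\nabla\eta|\leq2/R$. Taking $\varphi=\eta^n$ in \eqref{eq:test} and using H\"older's inequality gives
\[
I(R/2)\leq n^nK\int v^n|\nabla\eta|^n\leq C_1(\log M(R,f))^n.
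\]
Next fix $0<\delta<1$. For large $R$, \eqref{eq:trans} shows that $\max_{S(0,r)}v\geq1$ when $R^\delta\leq r\leq2R^\delta$. The first inequality of Lemma \ref{lem:morrey} then bounds $rI'(r)$ from below there, so $I(2R^\delta)\geq1/C_2$.

By monotonicity, $\log M(R,f)\geq R^{(1-\delta)q}/C_3$ for all large $R$. Letting $\delta\to0$ gives $\lambda_f\geq(n-1)q$, as required.
\end{proof}

\section{Interpolation Between Power Mappings}

As in \cite{BuFN,DS,NS17}, the mapping in Theorem \ref{thm:example} will be a power mapping on each of a sequence of large rings. What is new is an interpolation between consecutive powers which keeps control of a whole cone. This cone will join the rings inside the quasi-Fatou set.

Write $x=(x',x_n)$, and put
\[
\|x\|=|x'|_\infty+|x_n|,\qquad \Hp=\{x_n\geq0\},\qquad \cC=\{|x'|<x_n/2\}.
\]
To extend a mapping by symmetry means to make it commute with reflection in $\partial\Hp$. The mappings in this section are locally Lipschitz, so quasiregularity can be checked almost everywhere. We often use the following observation. If a matrix $L$ satisfies $|L|\leq C\lambda$ and $\det L\geq\lambda^n/C$, then so does $L+L_1$, with $2C$ in place of $C$, whenever $|L_1|/\lambda$ is small in terms of $n$ and $C$.

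Let $\sn$ be the $4$-periodic function with $\sn u=u$ on $[-1,1]$ and $\sn u=2-u$ on $[1,3]$, and let $\cs u=\sn(u+1)$. Define the signed minimum, a Lipschitz function, by $[a_1,\dots,a_k]=(\prod_i\sgn a_i)\min_i|a_i|$. Then
\[
Z(x)=e^{x_n}\big(\sn x_1,\dots,\sn x_{n-1},[\cs x_1,\dots,\cs x_{n-1}]\big)
\]
is a Zorich mapping with $\|Z(x)\|=e^{x_n}$. It equals $e^{x_n}(x',1-|x'|_\infty)$ on the beam $|x'|_\infty\leq1$, which it maps bijectively onto $\Hp\setminus\{0\}$, and it is obtained elsewhere by reflections.

For odd $d\geq1$, the power mapping $P_d$ of Mayer \cite{Mayer} is defined by $P_d(Z(x))=Z(dx)$ and $P_d(0)=0$. Its dilatation is bounded in terms of $n$, and
\[
P_d\circ P_m=P_{dm},\qquad \|P_d(x)\|=\|x\|^d,\qquad P_d(rx)=r^dP_d(x)\quad(r>0).
\]
If $x_n>0$ and $|x'|_\infty<\|x\|/d$, then $P_d(x)$ has positive last coordinate.

We also need a sine-type mapping, similar to that of \cite{BE}. On $\Hp$ put
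\[
\cS(x)=e^{x_n}\big(\sn x_1,\dots,\sn x_{n-1},[\cs x_1,\dots,\cs x_{n-1},2(1-e^{-x_n})]\big),
\]
and extend by symmetry. Note that $\cS=Z$ for $x_n\geq1$.

\subsection{Attaching a Zorich mapping}

Nicks and Sixsmith \cite{NS18} interpolated between the identity and $x+Z(x)$ in $\R^3$. We need a family of similar interpolations in every dimension.

\begin{lemma}\label{lem:family}
There is a locally Lipschitz mapping $(x,a)\mapsto\Phi_a(x)$ from $\R^n\times[0,\infty)$ to $\R^n$ with the following properties.
\begin{enumerate}
\item Its domain is a locally finite union of closed sets, on each of which it agrees with a smooth mapping satisfying, with $C=C(n)$,
\[
|D\Phi_a|+|\partial_a\Phi_a|+|\Phi_a-(x',0)|\leq Ce^{a+|x_n|},\qquad \det D\Phi_a\geq e^{n(a+|x_n|)}/C.
\]
\item $\Phi_a(x)=(x',0)+e^a\cS(x)$ if $a\geq1$ or $|x_n|\geq1$.
\item $\Phi_0$ is the identity on $\partial\Hp$, and maps $\{x\in\Hp:|x'|_\infty\leq1\}$ into $\Hp$.
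\end{enumerate}
\end{lemma}

\begin{proof}
We first define a planar mapping $(\alpha,\beta)$ of the variables $u\in\R$, $t\geq0$. For $t\geq1$ let $(\alpha,\beta)=(u+e^t\sn u,\,e^t\cs u)$. For $0\leq t\leq1$ put $\eta=2+(e-1)t$ and
\[
(\alpha,\beta)=\begin{cases}
\left(\dfrac{\eta u}{2-t},\ \dfrac{e\eta}{e+1}\Big(1-\dfrac{u}{2-t}\Big)\right),&0\leq u\leq2-t,\\[2mm]
\big(2+(e-1)(2-u),\ e(2-t-u)\big),&2-t\leq u\leq2.
\end{cases}
\]
Extend in $u$ so that $\alpha-u$ is odd, $\beta$ is even, and both have period $4$. The formulas agree on common boundaries. Also $\alpha(u,0)=u$, and $\beta\geq0$ for $|u|\leq1$.

The Jacobian $J=\alpha_u\beta_t-\alpha_t\beta_u$ equals $e^{2t}+e^t\cs u$ for $t\geq1$. On the two displayed pieces it equals $\frac{e(e-1)\eta}{(e+1)(2-t)}$ and $e(e-1)$. Cut the region $t\geq1$ at the integer values of $u$. On each resulting closed piece there is a constant sign $\sigma$ with
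\begin{equation}\label{eq:signs}
\sigma\beta\geq0,\qquad \sigma\alpha_u\asymp e^t,\qquad J\asymp e^{2t}.
\end{equation}
Moreover $\alpha-u$, $\beta$ and their gradients are $O(e^t)$.

For $x\in\Hp$ write $(\alpha_i,\beta_i)=(\alpha,\beta)(x_i,x_n+a)$, put
\[
\Phi_a(x)=\big(\alpha_1,\dots,\alpha_{n-1},[\beta_1,\dots,\beta_{n-1},2e^a(e^{x_n}-1)]\big),
\]
and extend by symmetry. Properties (ii) and (iii) follow at once. For (i), subdivide according to the pieces containing the points $(x_i,x_n+a)$ and the entry at which the minimum is attained. If that entry is $\beta_j$, the last coordinate is $\beta_j\prod_{i\neq j}\sigma_i$, and so
\[
\det D\Phi_a=J(x_j,x_n+a)\prod_{i\neq j}\sigma_i\alpha_u(x_i,x_n+a).
\]
If it is the final entry, the determinant is $2e^{a+x_n}\prod_i\sigma_i\alpha_u(x_i,x_n+a)$. Now apply \eqref{eq:signs}.
\end{proof}

Letting $a\to\infty$ shows that $|D\cS|\leq Ce^{|x_n|}$ and $J_{\cS}\geq e^{n|x_n|}/C$ almost everywhere. We write $\Phi=\Phi_0$ and $\hat x=(x',|x_n|)$. The next formula is modeled on the quasiconformal extension of Becker \cite{Becker}.

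\begin{lemma}\label{lem:attach}
There are $\varepsilon_0,C>0$, depending only on $n$, with the following property. Let $b\colon\Hp\to\R^n$ be smooth and $K$-quasiregular, with $J_b>0$ and $|(Db)^{-1}||D^2b|\leq\varepsilon_0$. Then
\[
\Phi^b(x)=b(\hat x)+Db(\hat x)(\Phi(x)-\hat x)
\]
is $CK$-quasiregular on $\R^n$ and equals $b$ on $\partial\Hp$.
\end{lemma}

\begin{proof}
Differentiating gives $D\Phi^b(x)=Db(\hat x)(D\Phi(x)+L_1)$ almost everywhere, where $|L_1|\leq\varepsilon_0|\Phi(x)-\hat x|\leq C\varepsilon_0e^{|x_n|}$. The claims follow from Lemma \ref{lem:family}.
\end{proof}

Next we close $\Phi$ up to a power mapping near infinity.

\begin{lemma}\label{lem:close}
There are $K,\Lambda>1$, depending only on $n$, such that for all large odd $d$ there is a $K$-quasiregular mapping $\Psi_d\colon\R^n\to\R^n$ with
\begin{enumerate}
\item $\Psi_d(x)=\Phi(x)$ for $\|x\|\leq d/3$;
\item $\Psi_d(x)=\Lambda P_d(x/d)$ for $\|x\|\geq e^2d$;
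\item $\|\Psi_d(x)\|\geq2$ for $x\in\cC$ with $\|x\|\geq d/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0\geq1$, $\Lambda=e^{a_0}$ and $a(x)=a_0(3\|x\|/d-1)^+$. Put
\[
\Psi_d(x)=\begin{cases}\Phi_{a(x)}(x),&\|x\|\leq2d/3,\\
(3-3\|x\|/d)(x',0)+\Lambda\cS(x),&2d/3\leq\|x\|\leq d.\end{cases}
\]
In the second region $D\Psi_d=\Lambda D\cS+O(1)$, so the dilatation is bounded once we fix $a_0=a_0(n)$ large. In the first, $D\Psi_d=D\Phi_a+O(a_0e^{a+|x_n|}/d)$, so the dilatation is bounded for large $d$.

Each $x\in\Hp$ with $\|x\|\geq d$ is uniquely of the form $dZ(w,t)$ with $|w|_\infty\leq1$ and $t\geq0$. Put
\[
\Psi_d(x)=\Lambda\cS(dw,d\tilde t\,),\qquad \tilde t=t+(1-t/2)^+(1-|w|_\infty).
\]
The mapping $(w,t)\mapsto(w,\tilde t\,)$ is Lipschitz with Jacobian at least $1/2$, so the dilatation is again bounded. At $t=0$ the formula gives $\Lambda\cS(x)$, and for $t\geq2$ it gives $\Lambda P_d(x/d)$. If $x_n=0$, then $|w|_\infty=1$, and the last coordinate of $\Psi_d(x)$ vanishes because $\cs(\pm d)=0$. We may therefore extend by symmetry. This proves (i) and (ii).

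If $x\in\cC$, then $x_n\geq2\|x\|/3$. For $d/3\leq\|x\|\leq d$ we have $\|\Psi_d(x)\|\geq e^{x_n}-x_n/2$. For $\|x\|\geq d$ we have $\tilde t\geq1-|w|_\infty=x_n/\|x\|$, so $\|\Psi_d(x)\|\geq e^{2d/3}$. This proves (iii).
\end{proof}

\subsection{Passing through a thin tube}

The following proposition is the key step. The mapping $P_m\circ E$ interpolates between multiples of $P_m$ and $P_{md}$, and the image of $\cC$ crosses a thick ring without leaving the upper half-space.

\begin{proposition}\label{prop:block}
Given $n\geq2$ and $\kappa\geq1$, there is $K$ with the following property. For all large odd $m$ and all odd $d\geq m^6$, there are $\gamma\in[1/m,1/2]$ and a $K$-quasiregular mapping $E\colon\R^n\to\R^n$ such that
\begin{enumerate}
\item $E(x)=\gamma x$ for $\|x\|\leq1$;
\item $E(x)=\Lambda P_d(x/d)$ for $\|x\|\geq e^2d$;
\item if $x\in\cC$ and $\|x\|\geq1$, then $y=P_m(E(x))$ satisfies $\|y\|\geq m^{-m}$, and $y_n>0$ whenever $m^{-\kappa}<\|y\|<1$.
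\end{enumerate}
\end{proposition}

\begin{proof}
We construct a mapping $b$ on $\Hp$ whose image starts near $-e_n$, narrows to a thin vertical tube just below the origin, and then opens out to $\Hp$. Lemma \ref{lem:attach} will extend it to the lower half-space.

\emph{Step 1: definition of $b$.} We will choose $H\geq4$, then $R_0\geq n+2$, both depending only on $n$ and $\kappa$, and finally take $m$ large. Fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\sigma=\log(m/H)$. For parameters $g(0)>0$ and $\sigma^*\geq2\sigma+4$, define functions $g,\tau,h$ by
\begin{align*}
g'(s)/g(s)&=1-2\chi(s-2)+\chi(s-\sigma)+2\chi(s-2\sigma)-\chi(s-\sigma^*),\\
\tau(s)&=\chi(s-1)-\chi(s-2\sigma-1),\\
h(s)&=-H^2\int_s^\infty g(t)\big(\chi(t)-\chi(t-2\sigma-3)\big)\,dt.
\end{align*}
Thus $g'/g$ takes the values $1,-1,0,2,1$ in turn, with transitions of unit length. For $x\in\Hp\setminus\{0\}$ put $s=\log(|x|/R_0)$, $\xi=x/|x|$ and
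\[
b(x)=h(s)e_n+g(s)\omega,\qquad \omega=\frac{\xi+\tau(s)e_n}{|\xi+\tau(s)e_n|}.
\]
Note that $\omega_n\geq\xi_n\geq0$.

We have $-h(0)=H^2Ig(0)$, where $I$ is independent of $g(0)$ and $\sigma^*$ and lies between $4$ and an absolute constant. Choose $g(0)=(H^2I-1/R_0)^{-1}$ and put $\gamma=g(0)/R_0$. Then $h(0)=-1-\gamma$, so
\begin{equation}\label{eq:affine}
b(x)=-e_n+\gamma(x-e_n)\qquad(|x|\leq R_0).
\end{equation}
In particular, $b$ extends smoothly to $0$.

With absolute implied constants, and for large $m$, we have $g=O(H^{-2})$ on $(-\infty,2\sigma+4]$, $g\asymp1/(Hm)$ on $[\sigma,2\sigma+4]$, and $-h(\sigma)\asymp H(\log m)/m$. Fix $H$ so large that, for all large $m$,
\begin{equation}\label{eq:tube}
\begin{gathered}
g\leq\tfrac16\ \text{ on }(-\infty,2\sigma+4],\qquad g<\tfrac1{2m}\ \text{ on }[\sigma,2\sigma+4],\\
2\kappa(\log m)/m\leq-h(\sigma)<\tfrac12 .
\end{gathered}
\end{equation}
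Since $h'=H^2g$ on $[1,2\sigma+3]$, $g'\geq-g$ everywhere, and $g$ increases on $(-\infty,1]$, we also have
\begin{equation}\label{eq:below}
-h(s)\geq H^2g(s)/e\geq4g(s)\qquad(s\leq2\sigma+2).
\end{equation}
For $s\geq2\sigma+2$ we have $\omega=\xi$ and $h\leq0$. Together with \eqref{eq:below}, this shows that
\begin{equation}\label{eq:bdry}
b(\partial\Hp)\subset\{y_n\leq0\}.
\end{equation}

\emph{Step 2: distortion of $b$.} The component of $\partial_sb$ along $\omega$ is $g'+h'\omega_n$, and this is at least $g$. Indeed, for $2\leq s\leq2\sigma+1$ we have $\tau=1$, $\omega_n\geq1/\sqrt2$ and $h'=H^2g$, while for other $s$ we have $g'\geq g$ and $h'\geq0$. For fixed $s$, the mapping $\xi\mapsto\omega$ has Jacobian $(1+\tau\xi_n)|\xi+\tau e_n|^{-n}\geq2^{-n}$. All first and second derivatives of $b$ in $(s,\xi)$ are $O(g)$. Hence, with $C=C(n,H)$,
\[
|Db|\leq Cg/|x|,\qquad J_b\geq(g/(2|x|))^n,\qquad |D^2b|\leq Cg/|x|^2.
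\]
So the dilatation of $b$ is bounded in terms of $n$ and $H$. In view of \eqref{eq:affine}, $|(Db)^{-1}||D^2b|=O(1/R_0)$. Fix $R_0$ so that Lemma \ref{lem:attach} applies. Then $\gamma\in[1/m,1/2]$ for large $m$.

For $s\geq\sigma^*+1$, the quantity $\log(g(s)/|x|)$ is constant and equals $\sigma^*-5\sigma+O(1)$, where the last term does not depend on $\sigma^*$. Choose $\sigma^*=5\sigma+O(1)$ to make it vanish. Then $b(x)=x$ for $|x|\geq C(n,\kappa)m^5$, and in particular for $\|x\|\geq d/4$.

\emph{Step 3: definition of $E$.} Let $\Phi^+$ equal $\Phi$ on $\Hp$ and the identity elsewhere, and put
\[
\widetilde E(x)=\begin{cases}
\Phi^+(b(x)),&\|x\|\leq d/3,\ x_n\geq0,\\
\Phi^b(x),&\|x\|\leq d/3,\ x_n\leq0,\\
\Psi_d(x),&\|x\|\geq d/3.\end{cases}
\]
By \eqref{eq:bdry}, the first two formulas both give $b$ on $\partial\Hp$. All three give $\Phi$ where $\|x\|=d/3$. So $\widetilde E$ is quasiregular, with dilatation bounded in terms of $n$ and $\kappa$.

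Let $\Pi(x)=x+\psi(\|x\|)e_n$, where $\psi$ is $1$ on $[0,3]$, is $0$ on $[5,\infty)$, and is linear in between. This is a sense-preserving bi-Lipschitz homeomorphism with $\Pi(\cC)\subset\cC$. Put $E=\Pi\circ\widetilde E\circ\Pi$. Then (i) follows from \eqref{eq:affine}, and (ii) from Lemma \ref{lem:close}.

\emph{Step 4: the image of the cone.} Let $x\in\cC$ with $\|x\|\geq1$, and put $w=E(x)$. To prove (iii) we may assume that $\|w\|<1$. The point $z=\Pi(x)$ lies in $\cC$, and $\|z-e_n\|\geq1$ because $\Pi$ is injective. Also $\|\widetilde E(z)\|<2$, so $w=\widetilde E(z)+e_n$, and $\|z\|<d/3$ by Lemma \ref{lem:close}(iii). Let $s=\log(|z|/R_0)$ and $v=b(z)$.

We claim that $v_n<0$. If $s\leq2\sigma+4$, then $|v'|\leq1$ by \eqref{eq:tube}. Otherwise $v$ is a positive multiple of $z$ and lies in $\cC$. Suppose that $v_n\geq0$, so that $w=\Phi(v)+e_n$. If $|v'|\leq1$, then $w_n\geq1$ by Lemma \ref{lem:family}(iii). If $|v'|>1$, then $v_n>2|v'|>2$ and $\|w\|\geq e^{v_n}-v_n/2-1>1$. Both contradict $\|w\|<1$, which proves the claim. Consequently $s\leq2\sigma+4$ and
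\[
w=b(z)+e_n=(1+h(s))e_n+g(s)\omega.
\]

If $s\leq0$, then $\|w\|\geq\gamma$ by \eqref{eq:affine}. If $s\geq0$, then, as $\omega_n\geq1/2$ on $\cC$,
\[
w_n\geq h(s)-h(0)-\gamma+g(s)/2\geq g(0)/2-\gamma\geq\gamma.
\]
Here we used $g(s)\geq g(0)$ for $0\leq s\leq2$, and $h(s)-h(0)\geq g(0)$ for $s\geq2$. Thus $\|y\|\geq m^{-m}$.

Suppose that $s\leq\sigma$. We have $\|w\|\leq|1+h(s)|+2g(s)$. If $h(s)\geq-1$, this is at most $1+h(s)/2$ by \eqref{eq:below}, and otherwise it is at most $\gamma+1/3\leq1/2$. In both cases \eqref{eq:tube} gives
\[
\|w\|\leq1+h(\sigma)/2\leq1-\kappa(\log m)/m,
\]
so $\|y\|\leq m^{-\kappa}$. If instead $s\geq\sigma$, then \eqref{eq:tube} gives $|w'|<1/(2m)$ and $w_n>1/2$. Hence $|w'|_\infty<\|w\|/m$, and $y_n>0$.
\end{proof}

\section{Proof of Main Results}

We begin by showing that the second alternative in Theorem \ref{thm:cap} implies the first.

\begin{lemma}\label{lem:nohollow}
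For a transcendental-type $K$-quasiregular mapping, \eqref{eq:growth} implies \eqref{eq:hull}.
\end{lemma}

\begin{proof}
Suppose that $T(U)=\R^n$. Then $U$ is unbounded and hollow, so it is completely invariant by \cite[Theorem 1.4]{NS17}. The components of $\R^n\setminus U$ are bounded and those of $A(f)$ are not, so there is a point $x\in U\cap A(f)$. Join $x$ to $f(x)$ by a path in $U$, and cover the path by finitely many neighborhoods from Lemma \ref{lem:BFN}. With $a=K^{2/(n-1)}$, this gives
\[
\ell(f^{k+1}(x))-\ell(f^k(x))=O(a^k),
\]
and so $\ell(f^k(x))=O(ka^k)$. On the other hand, \eqref{eq:growth} provides $a_1>a$ with $\log\log M^k(R,f)\geq a_1^k$ for large $R$ and all $k$. This contradicts $x\in A(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
By Lemma \ref{lem:nohollow}, \eqref{eq:hull} holds. We may assume that the open set $\Omega=S^{n-1}\setminus L(f)$ is non-empty. Let $\theta_0\in[0,\pi)$ be the largest distance from a point of $S^{n-1}$ to $\Omega$. If $\theta_0<\theta\leq\pi$, then by compactness finitely many caps of radius $\theta$ with centers in $\Omega$ cover the sphere. By Lemma \ref{lem:ray}, Theorem \ref{thm:PL} applies to the set of these centers. Letting $\theta\to\theta_0$ gives $\lambda_f\theta_0\geq c_nK^{-2/n}$. Finally, the closed set $L(f)$ contains a cap of radius $\theta_0$.
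\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $0\leq\theta\leq1$ and $y\in\Hp\setminus\{0\}$, put $s=\log|y|$, $w=y'/(|y|+y_n)$ and
\[
\psi_\theta(y)=(e^{\theta s}w,\ e^{\theta s}/\theta),
\]
where the last coordinate is replaced by $s$ if $\theta=0$. Here $|w|\leq1$. In the variables $(w,s)$, the Jacobian is $e^{n\theta s}$, and the first and second derivatives are $O(e^{\theta s})$, uniformly in $\theta$. So for large $R_0=R_0(n)$, the proper embedding $b(x)=\psi_\theta(x+R_0e_n)$ of $\Hp$ satisfies the hypotheses of Lemma \ref{lem:attach}. Let $f_\theta$ equal $\Phi^b\circ b^{-1}$ on $b(\Hp)$ and the identity elsewhere. This mapping is $K_n$-quasiregular, with $K_n$ depending only on $n$.

Take $\theta=(n-1)/\lambda$. We have $|b(x)|\asymp(1+|x|)^\theta$, $|\Phi(x)|=O(e^{|x|})$ and $\Phi(te_n)=e^te_n$ for $t\geq1$. Therefore $\log M(r,f_\theta)\asymp r^{1/\theta}$ for large $r$. Moreover, $f_\theta$ is the identity outside the cone $Y=\{|y'|\leq\theta y_n\}$.

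Let $\delta=(K/K_n)^{1/n}$ and $\Delta=\operatorname{diag}(\delta^2,\delta,\dots,\delta,1)$, which has dilatation $\delta^n$. Then $f=f_\theta\circ\Delta$ is $K$-quasiregular and $\lambda_f=\mu_f=\lambda$. Since $\Delta^{-1}Y\subset Y$, the complement of $\Delta^{-1}Y$ is mapped into itself. Hence
\[
J(f)\subset\Delta^{-1}Y\subset\{|x_1|\leq\theta\delta^{-2}x_n\}.
\]
A cap in the last set has radius at most $\theta\delta^{-2}=(n-1)K_n^{2/n}K^{-2/n}\lambda^{-1}$.

For the planar statement we may assume that $\rho=K\lambda>1/2$. The Mittag-Leffler function $E_{1/\rho}$ has order and lower order $\rho$, and is bounded for $|\arg z|\geq\pi/(2\rho)$. The mapping $f(z)=cE_{1/\rho}(z|z|^{1/K-1})$ is $K$-quasiregular with $\lambda_f=\mu_f=\lambda$. For small $c>0$, it maps both this sector and the unit disk into the unit disk. So $L(f)$ lies in an arc of length $\pi/(K\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
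The mapping $f_0$ from the previous proof is of transcendental type, by its growth on the $x_n$-axis. It is the identity outside the half-beam $\{x\in\Hp:|x'|\leq1\}$, so $L(f_0)=\{e_n\}$. By \cite[Theorem 1.5]{FS}, the existence of a mapping with these properties implies the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: the parameters.} Let $N$ be an odd integer, large in terms of $n$ and $\varepsilon$, and let $m_1$ be a sufficiently large odd multiple of $N$. Put $d_k=m_k^{p-1}$ and $m_{k+1}=m_kd_k=m_k^p$. Let $E_k$ and $\gamma_k$ be given by Proposition \ref{prop:block} with $\kappa=2p^2$, $m=m_k$ and $d=d_k$. Set $r_1=1$ and $r_2=m_2^3$, and define the numbers $\rho_k$ and the remaining $r_k$ recursively by
\begin{equation}\label{eq:rec}
\rho_k=m_k^{p^2+1}r_{k+1},\qquad
\rho_{k+1}=\rho_k\Lambda^{m_k}\left(\frac{r_{k+1}}{\gamma_{k+1}d_kr_k}\right)^{m_{k+1}}.
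\end{equation}
Write $Q_k=r_{k+1}/r_k$. If $Q_k\geq m_{k+1}^3$, as is the case for $k=1$, then
\begin{equation}\label{eq:Q}
Q_{k+1}\geq m_{k+1}^{2m_{k+1}-p^2-1}\geq m_{k+1}^{m_{k+1}}\geq m_{k+2}^3.
\end{equation}
By induction, \eqref{eq:Q} holds for all $k\geq1$. So $\R^n$ is partitioned into $A_0=\{\|x\|<1\}$ and the non-empty rings
\[
W_k=\{r_k\leq\|x\|\leq m_{k+1}r_k\},\qquad A_k=\{m_{k+1}r_k<\|x\|<r_{k+1}\}\qquad(k\geq1).
\]

\emph{Step 2: the mapping.} On $A_{k-1}\cup W_k\cup A_k$ define
\[
G_0(x)=\rho_k^{1/N}P_{m_k/N}(E_k(x/r_k)).
\]
On $A_k$, the formulas for $k$ and $k+1$ are positive multiples of $P_{m_{k+1}/N}$, and \eqref{eq:rec} says that the multiples agree. So $G_0$ is well defined on $\R^n$.

Take a sense-preserving diffeomorphism $\vartheta$ of $S^{n-1}$ that maps the closed upper hemisphere into $\cC$. Let $\Theta$ be the homeomorphism of $\R^n$ that preserves $\|\cdot\|$ and acts on directions by $\vartheta$. It is bi-Lipschitz, and the open cone $\cC'=\Theta^{-1}(\cC)$ contains $\Hp\setminus\{0\}$. Define
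\[
f=G_0\circ\Theta\circ P_N,\qquad G=P_N\circ G_0 .
\]
Then $f$ is quasiregular, with dilatation bounded in terms of $n$ and $p$ only, and
\begin{equation}\label{eq:semi}
P_N\circ f=(G\circ\Theta)\circ P_N.
\end{equation}

\emph{Step 3: an invariant set.} Let $\mathbf A=\bigcup_{k\geq0}A_k$. We claim that
\begin{equation}\label{eq:inv}
G(\mathbf A\cup\cC)\subset\mathbf A\cup\{y_n>0\}.
\end{equation}
On $A_0$ we have $\|G\|\leq\rho_12^{-m_1}<1$, since $\rho_1=m_1^{p^2+3p+1}$. On $\overline{A_k}$, for $k\geq1$, the two formulas for $G$ give
\[
m_{k+2}r_{k+1}<\rho_k\leq\|G\|\leq\rho_{k+1}2^{-m_{k+1}}<r_{k+2}.
\]
Hence $G(A_k)\subset A_{k+1}$. Since $G$ is open, it also follows that $\|G(x)\|<r_{k+2}$ whenever $\|x\|\leq r_{k+1}$.

Now let $x\in\cC\cap W_k$ and $y=G(x)=\rho_kP_{m_k}(E_k(x/r_k))$. If $\|y\|\geq\rho_k$, then $y\in A_{k+1}$. Otherwise, by Proposition \ref{prop:block}(iii), either $y_n>0$ or
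\[
\rho_km_k^{-m_k}\leq\|y\|\leq\rho_km_k^{-2p^2}.
\]
Consider this last case. If $k=1$, then $\|y\|<1$ and $y\in A_0$. If $k\geq2$, then $\|y\|<r_{k+1}$, while \eqref{eq:Q} gives $\|y\|\geq m_k^{p^2+1}r_k>m_{k+1}r_k$. So $y\in A_k$, and \eqref{eq:inv} is proved.

By \eqref{eq:inv}, $G\circ\Theta$ maps $\mathbf A\cup\cC'$ into itself. By \eqref{eq:semi}, $f$ maps the open set $V=P_N^{-1}(\mathbf A\cup\cC')$ into itself. The complement of $V$ has interior points, so $V\subset QF(f)$.

\emph{Step 4: growth.} Put $t_k=\log r_k$. By \eqref{eq:rec} and \eqref{eq:Q},
\[
\log Q_{k+1}=m_{k+1}\big(\log Q_k+O(\log m_k)\big)\sim m_{k+1}\log Q_k.
\]
Hence $t_{k+1}\sim\log Q_k$ and $t_{k+1}\sim m_kt_k$. Summing logarithms gives
\[
m_k=t_k^{p-1+o(1)},\qquad t_{k+1}=t_k^{p+o(1)}.
\]
Let $u(t)=\log\max_{\|x\|\leq e^t}\|G(x)\|$, and suppose that $t_k\leq t\leq t_{k+1}$ with $k$ large. By Step 3, $u(t)\leq t_{k+2}\leq t^{p^2+o(1)}$. If $t\leq2t_k$, then
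\[
u(t)\geq u(t_k)\geq t_{k+1}-m_k\log m_k=t^{p+o(1)}.
\]
If $t\geq2t_k$, then the formula for $G$ on $A_k$ gives
\[
u(t)\geq m_{k+1}(t-t_k-\log d_k)\geq m_{k+1}t/3\geq t^{p-o(1)}.
\]
Since $\log\max_{\|x\|\leq e^t}\|f(x)\|=u(Nt)/N$, this proves (iv). In particular, $f$ is of transcendental type.

\emph{Step 5: conclusion.} The set $V$ is the union of a neighborhood $A_0$ of the origin, a sequence of rings tending to infinity, and a non-empty open cone, each ray of which meets all of these. So $V$ is connected and lies in a component $U$ of $QF(f)$. Each component of $\R^n\setminus U$ lies in one of the bounded sets $P_N^{-1}(W_k)$, which proves (ii).

An unbounded component of $A(f)$ must meet $U$. But $U$ also contains the fixed point $0$, which is not in $A(f)$. Since $U$ is connected, this proves (iii).

Finally, $J(f)$ lies in the closed cone $P_N^{-1}(\R^n\setminus\cC')$, so $L(f)\subset P_N^{-1}(\{y_n<0\})$. The latter set is a disjoint union of open cones $Z(B\times\R)$, where each $B\subset\R^{n-1}$ is an open cube of side $2/N$. Each such cone meets $S^{n-1}$ in a set of diameter at most $C(n)/N$. This proves (i), by the choice of $N$.
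\end{proof}

\end{document}
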